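\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\sm}{\mathrm{s}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cil}{\xrightarrow{\mathcal L}}
\newcommand{\cip}{\xrightarrow{p}}
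\DeclareMathOperator{\diag}{diag}

\title[Short proofs for hybrid switching L\'evy-driven SDEs]{Short Proofs of Ergodicity and High-Frequency Asymptotics for Hybrid Switching L\'evy-Driven Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pure-jump L\'evy-driven stochastic differential equations with state-dependent regime switching are considered. Cheng (2026) proved weighted exponential ergodicity for this model, together with consistency, joint asymptotic normality and a polynomial-type large deviation inequality for a three-stage estimator. Short proofs of all these theorems are given, under weaker smoothness conditions. Ergodicity is obtained by stopping at the first jump of a compound Poisson component and commuting the semigroup with its own time average, so that no stochastic flow, transition density or irreducibility theory is needed. The statistical theorems are deduced from one moment bound on the centered score. In particular, the large deviation inequality reduces to Markov's inequality.
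\end{abstract}

\maketitle

\section{Introduction}

A hybrid switching system couples a continuous state to a finite set of regimes: the regime selects the coefficients of the state equation, and the state sets the switching rates \cite{YinZhu}. This paper concerns the equation
\[
dX_t=b(X_t,\Lambda_t,\alpha)\,dt+c(X_{t-},\Lambda_{t-},\gamma)\,dL_t ,
\]
in which $L$ is a real L\'evy process without Gaussian part and $\Lambda$ moves from $i$ to $k$ at rate $q_{ik}(X_t,\vartheta)$. The parameter $\zeta=(\alpha,\gamma,\vartheta)$ is estimated from the values of $(X,\Lambda)$ at $t_j=jh_n$, $0\le j\le n$. Throughout,
\[
h_n\to0,\qquad T_n:=nh_n\to\infty,\qquad nh_n^2\to0 .
\]
Cheng \cite{Cheng} established exponential ergodicity of this model and the asymptotic theory of a three-stage estimator. Our aim is a much shorter proof of these results, namely Theorems 3.3, 4.4, 4.5, 4.7 and Corollary 4.8 of \cite{Cheng}. We know of no other proof of them.

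Ergodicity of switching processes is often derived from smoothing or small-set properties of the dynamics in a frozen regime \cite{CloezHairer,XiZhu}. For jump noise without switching, see \cite{Kulik,Masuda07}. The proof in \cite{Cheng} inserts one jump of uniformly distributed size and carries its density to a fixed time along the flow of the remaining noise. This needs uniform estimates on the flow and its derivative, a change of variables and a separate switching lemma. Covering arguments then produce an irreducible T-chain, to which \cite{MT} applies. The later paper \cite{Cheng2}, on degenerate switching diffusions, also works with derivatives of endpoint maps.

On the statistical side, \cite{Cheng} follows the quasi-likelihood analysis of \cite{Masuda13,MasudaUehara,Yoshida11}; see also \cite{Yoshida21}. Each of the three contrasts is expanded separately. The large deviation inequality is obtained from Yoshida's general theorem after twelve moment conditions on contrasts, scores, Hessians and third derivatives have been checked.

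We replace these arguments by two observations. The first is that the density of the jump need not be carried anywhere. Stopping at the jump gives an inequality $P_\eta\ge\varepsilon JS$ between kernels, where $J$ is an explicit random-walk kernel and $S$ is a time average of the semigroup $(P_t)$. Since $S$ commutes with $P_t$, it follows that
\[
P_{\ell\eta}\ge\varepsilon^\ell J^\ell S^\ell .
\]
The random walk forgets its starting point. Hence compact sets are small, although nothing is known about $S$ except its total mass.

The second observation is that the three scores are affine in a single vector of increments, whose moments all follow from one use of Dynkin's formula. This yields a random variable $M_n$, bounded in every $L^p$, which controls the centered score on the whole parameter space. Each local quasi-likelihood ratio then satisfies the pathwise bound
\[
\log\ZZ_n(u)\le CM_n|u|-\chi|u|^2 .
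\]
Consistency, the rate and the large deviation inequality can be read off from this bound. For asymptotic normality, only the deterministic limit of the score has to be expanded.

Several ingredients are borrowed. The splitting of $L$ and the Lyapunov function are those of \cite{Cheng}. Regeneration at a jump, with no regularity of the motion between jumps, is used by L\"ocherbach and Rabiet \cite{LR,Loch}, and the couplings of \cite{LiangWang,LuoWang} rest on the same mechanism. Cloez and Gabriel \cite{CloezGabriel} iterate Duhamel lower bounds that retain a time-shifted semigroup, which is the closest precedent we know for the kernel inequality above. We conclude with Harris' theorem in the form of \cite{HM}, as is also done in \cite{Cheng2}. Comparing a linear fluctuation with a quadratic limit, and linearizing the limit of an estimating function, are classical devices \cite[Sections 3.2--3.3]{VW}. Deviation bounds based on the centered gradient appear in \cite{GS}, and moment convergence without Yoshida's theorem in \cite{NN,Nishiyama}. Uniformity in the parameter comes from Sobolev embedding, as in \cite{Cheng,Masuda13,Yoshida11}. Our contribution is the reduction of the hybrid problem to these elementary devices. No result of \cite{Cheng} is used.

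Section~\ref{sec:model} fixes the setting. The ergodic theorem is stated in Section~\ref{sec:erg} and the statistical theorems in Section~\ref{sec:est}. Section~\ref{sec:proofs} proves them. Section~\ref{sec:app} states the four standard results that we quote beyond basic stochastic calculus, and proves two auxiliary estimates.

\section{Model and assumptions}\label{sec:model}

\subsection{Model}
Put $\Ss=\{1,\dots,m\}$ and $E=\R\times\Ss$. The parameter set $\Theta=\Theta_\alpha\times\Theta_\gamma\times\Theta_\vartheta\subset\R^d$ is compact and convex, and the true value $\zeta_0=(\alpha_0,\gamma_0,\vartheta_0)$ is an interior point. A parameter omitted from the notation is set to its true value.

The process $Z=(X,\Lambda)$ solves
\begin{equation}\label{eq:model}
dX_t=b(Z_t)\,dt+c(Z_{t-})\,dL_t,\qquad
d\Lambda_t=\int_{\R_+}\sum_{k\ne\Lambda_{t-}}(k-\Lambda_{t-})\ind_{I_{\Lambda_{t-}k}(X_{t-})}(v)\,N(dt,dv).
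\end{equation}
Here $L$ has L\'evy measure $\nu$ and no Gaussian part, $N$ is a Poisson random measure with intensity $dt\,dv$, and $Z_0,L,N$ are independent. The half-open intervals $I_{ik}(x)$, $i\neq k$, have lengths $q_{ik}(x)$ and are laid end to end from the origin in lexicographic order.

\subsection{Notations}
For $z=(x,i)$ let $\jb z=\jb x=(1+x^2)^{1/2}$ and $V_r(z)=\jb z^r$. A function has \emph{polynomial growth} if it is bounded by $C\jb z^C$. The constant $C$ may change from line to line and never depends on $n$, $j$, $z$ or $\zeta$. We write $a^{\otimes2}=aa^\top$, $\pi(f)=\int f\,d\pi$, and $\|\cdot\|_p$ for the $L^p(\Prob)$ norm. The semigroup is $P_tf(z)=\E_zf(Z_t)$, and $\E_{j-1}$ is conditional expectation given the past up to $t_{j-1}$. Finally, $\Delta_jX=X_{t_j}-X_{t_{j-1}}$ and $f_{j-1}(\zeta)=f(Z_{t_{j-1}},\zeta)$. Note that $\bar h:=\sup_nh_n<\infty$ and $\inf_nT_n>0$.

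\subsection{Assumptions}

\begin{ass}\label{ass:levy}
$L_1$ has mean zero, variance one and finite moments of all orders.
\end{ass}

Thus $\kappa_l:=\int u^l\,\nu(du)$ is finite for integers $l\ge2$, and $\kappa_2=1$.

\begin{ass}\label{ass:coeff}
The coefficients are Borel functions, and the following hold for all $i\in\Ss$ and $k\ne i$.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item At $\zeta_0$, the functions $b,c,q_{ik}$ are $C^1$ in $x$. The functions $\p_xb$, $\p_xc$, $q_{ik}$ are bounded, and $\p_xq_{ik}$ has polynomial growth.
\item $c$ and $q_{ik}$ are positive. The functions $b,c,q_{ik},\log q_{ik}$ are $C^2$ in the parameter. These functions, their first two parameter derivatives and $1/c$ have polynomial growth uniformly on $\Theta$.
\end{enumerate}
\end{ass}

\begin{ass}\label{ass:erg}
$Z$ has an invariant law $\pi_0$ with $\pi_0(V_r)<\infty$ for all $r>0$. For each $r>0$ there are $B_r,\rho_r>0$ with
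\begin{equation}\label{eq:erg}
\sup_{|f|\le V_r}|P_tf(z)-\pi_0(f)|\le B_re^{-\rho_rt}V_r(z),\qquad t\ge0,\ z\in E .
\end{equation}
\end{ass}

As in \cite{Cheng}, the observed process is stationary: $Z_0\sim\pi_0$. The limiting contrasts are
\begin{align*}
\Y_\alpha(\alpha)&=-\frac12\,\pi_0\Bigl(\frac{\{b(\cdot,\alpha)-b\}^2}{c^2}\Bigr),\qquad
\Y_\gamma(\gamma)=-\frac12\,\pi_0\Bigl(\log\frac{c(\cdot,\gamma)^2}{c^2}+\frac{c^2}{c(\cdot,\gamma)^2}-1\Bigr),\\
\Y_\vartheta(\vartheta)&=\int_E\sum_{k\ne i}\Bigl\{q_{ik}(x)\log\frac{q_{ik}(x,\vartheta)}{q_{ik}(x)}-q_{ik}(x,\vartheta)+q_{ik}(x)\Bigr\}\,\pi_0(dx,di).
\end{align*}
The letter $\xi$ stands for any one of the blocks $\alpha,\gamma,\vartheta$.

\begin{ass}\label{ass:sep}
There is $\chi>0$ such that $\Y_\xi(\xi)\le-\chi|\xi-\xi_0|^2$ on $\Theta_\xi$ for each block $\xi$.
\end{ass}

Assumptions \ref{ass:levy}, \ref{ass:erg} and \ref{ass:sep} are equivalent to the assumptions with the same numbers in \cite{Cheng}, and Assumption~\ref{ass:coeff} is implied by its counterpart there. Positive definiteness of the information matrices \cite[Assumption 2.5]{Cheng} will follow from Assumption~\ref{ass:sep}.

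We recall some basic stochastic calculus \cite{Applebaum}, valid under Assumption~\ref{ass:levy} and either Assumption~\ref{ass:coeff} or Assumption~\ref{ass:stab} below. The rates are bounded, so only finitely many atoms of $N$ matter in bounded time. Between them, $X$ solves an equation with locally Lipschitz coefficients. Hence \eqref{eq:model} has a pathwise unique, strong Markov solution up to explosion. Explosion is excluded by (C1) in the first case and by Section~\ref{sec:drift} in the second. Since $L$ is centered, the generator at $z=(x,i)$ is
\begin{equation}\label{eq:gen}
\begin{split}
\A f(z)=b(z)\p_xf(z)&+\int\{f(x+c(z)u,i)-f(z)-c(z)u\,\p_xf(z)\}\,\nu(du)\\
&+\sum_{k\ne i}q_{ik}(x)\{f(x,k)-f(z)\}.
\end{split}
\end{equation}
Let $f$ be $C^2$ in $x$, with $f,\p_xf,\p_x^2f$ of polynomial growth. By It\^o's formula, $f(Z_t)-\int_0^t\A f(Z_s)\,ds$ is a local martingale. Its predictable quadratic variation has density $(\A f^2-2f\A f)(Z_s)$, and this function has polynomial growth. So whenever all moments of $X_s$ are locally bounded in $s$, it is a martingale and Dynkin's formula holds:
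\begin{equation}\label{eq:dynkin}
P_tf(z)=f(z)+\int_0^tP_s\A f(z)\,ds .
\end{equation}

\section{Conditions for exponential ergodicity}\label{sec:erg}

The following conditions, which concern only the true coefficients, are sufficient for Assumption~\ref{ass:erg}.

\begin{ass}\label{ass:stab}
There are positive constants $\bar c,\lambda_0,K_0,\kappa_0,r_0$ for which the following hold.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $b$ and $c$ are locally Lipschitz in $x$, $|b(z)|\le C\jb z$, and $0<c\le\bar c$.
\item Each $q_{ik}$, $i\ne k$, is Borel, bounded, and bounded away from zero on compact sets.
\item $x\,b(x,i)\le-\lambda_0x^2+K_0$ on $E$.
\item $\nu(du)\ge\kappa_0\ind_{(-r_0,r_0)}(u)\,du$.
\end{enumerate}
\end{ass}

Assumption 3.1 of \cite{Cheng} asks in addition that $b,c$ be $C^2$ and that the rates be locally Lipschitz. The main step is that compact sets are small.

\begin{prop}\label{prop:small}
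Let Assumptions \ref{ass:levy} and \ref{ass:stab} hold, and let $K=[-R,R]$ with $R\ge1$. There are $t_*>0$ and a nonzero measure $\varphi$ on $E$ such that $P_{t_*}(z,\cdot)\ge\varphi$ for all $z\in K\times\Ss$.
\end{prop}

\begin{thm}[Exponential ergodicity]\label{thm:erg}
Let Assumptions \ref{ass:levy} and \ref{ass:stab} hold. For each $r>0$, the function $V_r$ satisfies \eqref{eq:dynkin}, so that the extended generator agrees with $\A$ on $V_r$, and there are $a_r,b_r>0$ with
\begin{equation}\label{eq:drift}
\A V_r\le-a_rV_r+b_r .
\end{equation}
The process $Z$ has exactly one invariant probability measure $\pi_0$, and Assumption~\ref{ass:erg} holds.
\end{thm}

\begin{rem}
In \cite{Cheng} the generator is written with the compensator restricted to $|u|\le1$. This changes $\A V_r$ by $c\,\p_xV_r\int_{|u|>1}u\,\nu(du)=O(\jb x^{r-1})$, so \eqref{eq:drift} holds for that operator as well. Also, we do not claim that $\varphi$ is absolutely continuous. The intermediate statement on Lebesgue irreducibility \cite[Proposition 3.2]{Cheng} is bypassed, not reproved.
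\end{rem}

\section{Estimation}\label{sec:est}

\subsection{Contrasts and the three-stage estimator}
The contrasts of \cite{Cheng} are
\begin{align*}
\G_{1,n}(\gamma)&=-\frac1{2T_n}\sum_{j=1}^n\Bigl\{h_n\log c_{j-1}(\gamma)^2+\frac{(\Delta_jX)^2}{c_{j-1}(\gamma)^2}\Bigr\},\\
\G_{2,n}(\alpha;\gamma)&=-\frac1{2T_n}\sum_{j=1}^n\frac{\{\Delta_jX-h_nb_{j-1}(\alpha)\}^2}{h_nc_{j-1}(\gamma)^2},\\
\G_{3,n}(\vartheta)&=\frac1{T_n}\sum_{j=1}^n\sum_{i\in\Ss}\sum_{k\ne i}\ind_{\{\Lambda_{t_{j-1}}=i\}}\bigl\{\ind_{\{\Lambda_{t_j}=k\}}\log q_{ik}(X_{t_{j-1}},\vartheta)-h_nq_{ik}(X_{t_{j-1}},\vartheta)\bigr\}.
\end{align*}
Let $\hat\gamma_n$, $\hat\alpha_n$, $\hat\vartheta_n$ be measurable maximizers of $\G_{1,n}$, $\G_{2,n}(\cdot\,;\hat\gamma_n)$, $\G_{3,n}$ over $\Theta_\gamma$, $\Theta_\alpha$, $\Theta_\vartheta$, and put $\hat\zeta_n=(\hat\alpha_n,\hat\gamma_n,\hat\vartheta_n)$.

\subsection{Hybrid one-step structure}
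For $z=(x,i)$ and $z'=(x',i')$, define vectors in $\R^{2+m}$ by
\[
U(z,z')=\begin{pmatrix}x'-x\\ (x'-x)^2\\ (\ind_{\{i'=k\ne i\}})_{k\in\Ss}\end{pmatrix},\qquad
\mu(z,\zeta)=\begin{pmatrix}b(z,\alpha)\\ c(z,\gamma)^2\\ (\ind_{\{k\ne i\}}q_{ik}(x,\vartheta))_{k\in\Ss}\end{pmatrix},
\]
and set $U_j=U(Z_{t_{j-1}},Z_{t_j})$. Define also the $d\times(2+m)$ block diagonal matrix
\[
W(z,\zeta)=\diag\Bigl(\frac{\p_\alpha b(z,\alpha)}{c(z,\gamma)^2},\ \frac{\p_\gamma c(z,\gamma)}{c(z,\gamma)^3},\ \bigl(\ind_{\{k\ne i\}}\p_\vartheta\log q_{ik}(x,\vartheta)\bigr)_{k\in\Ss}\Bigr).
\]
Its blocks have $1$, $1$ and $m$ columns, and the column with $k=i$ is zero. Differentiating the contrasts gives
\begin{equation}\label{eq:score}
D_n(\zeta):=\begin{pmatrix}\p_\alpha\G_{2,n}(\alpha;\gamma)\\ \p_\gamma\G_{1,n}(\gamma)\\ \p_\vartheta\G_{3,n}(\vartheta)\end{pmatrix}
=\frac1{T_n}\sum_{j=1}^nW_{j-1}(\zeta)\{U_j-h_n\mu_{j-1}(\zeta)\}.
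\end{equation}
The second moments of $U$ are described by
\[
H(z)=\begin{pmatrix}c(z)^2&\kappa_3c(z)^3&0\\ \kappa_3c(z)^3&\kappa_4c(z)^4&0\\ 0&0&\diag(\ind_{\{k\ne i\}}q_{ik}(x))_{k\in\Ss}\end{pmatrix}.
\]

\begin{prop}\label{prop:step}
Let Assumptions \ref{ass:levy}--\ref{ass:erg} hold, and let $p\ge2$ be an even integer. There is $C$ such that, for $z\in E$ and $0<h\le\bar h$,
\begin{gather}
\E_z|U(z,Z_h)|^p\le Ch\jb z^C,\label{eq:step1}\\
|\E_zU(z,Z_h)-h\mu(z)|+|\E_z[U(z,Z_h)^{\otimes2}]-hH(z)|\le Ch^{3/2}\jb z^C.\label{eq:step2}
\end{gather}
\end{prop}

The proof is in Section~\ref{sec:app}. The natural limit of $D_n$ is therefore
\[
D(\zeta)=\pi_0(F(\cdot,\zeta)),\qquad F(z,\zeta)=W(z,\zeta)\{\mu(z,\zeta_0)-\mu(z,\zeta)\}.
\]
By (C2), $W$ and $F$ are $C^1$ in $\zeta$, and $W,F,\p_\zeta W,\p_\zeta F$ have polynomial growth uniformly on $\Theta$. In particular $D\in C^1(\Theta)$. The next estimate drives all the statistical results.

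\begin{prop}\label{prop:score}
Let Assumptions \ref{ass:levy}--\ref{ass:erg} hold. Put $\Xi_n=\sqrt{T_n}(D_n-D)$ and
\[
M_n=\sup_{\zeta\in\Theta}|\Xi_n(\zeta)|+\sup_{\zeta\ne\zeta'}\frac{|\Xi_n(\zeta)-\Xi_n(\zeta')|}{|\zeta-\zeta'|^{1/2}} .
\]
Then $\sup_n\E M_n^p<\infty$ for every $p>0$.
\end{prop}

\subsection{Consistency}

\begin{thm}[Consistency]\label{thm:cons}
Under Assumptions \ref{ass:levy}--\ref{ass:sep}, we have $\sqrt{T_n}\,|\hat\zeta_n-\zeta_0|\le CM_n$ for all $n$. In particular, $\hat\zeta_n\cip\zeta_0$.
\end{thm}

\subsection{Joint asymptotic normality}
With $A=\p_\alpha b/c$ and $\Psi=2\p_\gamma c/c$, both evaluated at $\zeta_0$, set
\begin{gather*}
\Gamma_\alpha=\pi_0(A^{\otimes2}),\qquad \Gamma_\gamma=\tfrac12\pi_0(\Psi^{\otimes2}),\qquad
\Gamma_\vartheta=\int_E\sum_{k\ne i}q_{ik}(x)\{\p_\vartheta\log q_{ik}(x,\vartheta_0)\}^{\otimes2}\,\pi_0(dx,di),\\
\Gamma=\diag(\Gamma_\alpha,\Gamma_\gamma,\Gamma_\vartheta),\qquad
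\Sigma=\begin{pmatrix}\Gamma_\alpha&\frac{\kappa_3}2\pi_0(A\Psi^\top)&0\\[2pt] \frac{\kappa_3}2\pi_0(\Psi A^\top)&\frac{\kappa_4}4\pi_0(\Psi^{\otimes2})&0\\[2pt] 0&0&\Gamma_\vartheta\end{pmatrix}.
\end{gather*}
Writing $\p_\zeta\mu$ for the Jacobian matrix of $\mu$, block multiplication shows that
\begin{equation}\label{eq:matrices}
\Gamma=\pi_0(W\p_\zeta\mu),\qquad \Sigma=\pi_0(WHW^\top).
\end{equation}

\begin{thm}[Joint asymptotic normality]\label{thm:an}
Under Assumptions \ref{ass:levy}--\ref{ass:sep}, the matrix $\Gamma$ is positive definite, $\Delta_n:=\sqrt{T_n}D_n(\zeta_0)\cil N(0,\Sigma)$, and
\[
\sqrt{T_n}(\hat\zeta_n-\zeta_0)=\Gamma^{-1}\Delta_n+o_p(1)\cil N(0,\Gamma^{-1}\Sigma\Gamma^{-1}).
\]
\end{thm}

\subsection{Polynomial-type large deviation inequality and moment consequences}
Write $\G_n^\gamma=\G_{1,n}$, $\G_n^\alpha=\G_{2,n}(\cdot\,;\hat\gamma_n)$ and $\G_n^\vartheta=\G_{3,n}$. For each block $\xi$ and $r\ge0$, let
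\[
\UU_{n,\xi}(r)=\{u:\xi_0+T_n^{-1/2}u\in\Theta_\xi,\ |u|\ge r\},\qquad
\ZZ_{n,\xi}(u)=\exp\bigl(T_n\{\G_n^\xi(\xi_0+T_n^{-1/2}u)-\G_n^\xi(\xi_0)\}\bigr).
\]
A supremum of $\ZZ_{n,\xi}$ over the empty set is zero.

\begin{thm}[Large deviation inequality]\label{thm:pldi}
Under Assumptions \ref{ass:levy}--\ref{ass:sep}, each $p>0$ admits a constant $C_p$ such that, for all $n$, all $r>0$ and each block $\xi$,
\[
\Prob\Bigl(\sup_{u\in\UU_{n,\xi}(r)}\ZZ_{n,\xi}(u)\ge e^{-r^2/C_p}\Bigr)\le\frac{C_p}{r^p},\qquad
\Prob\bigl(\sqrt{T_n}\,|\hat\zeta_n-\zeta_0|>r\bigr)\le\frac{C_p}{r^p}.
\]
\end{thm}

\begin{cor}[Moment convergence]\label{cor:mom}
Under Assumptions \ref{ass:levy}--\ref{ass:sep}, $\E f(\sqrt{T_n}(\hat\zeta_n-\zeta_0))\to\E f(Y)$ for every continuous $f:\R^d\to\R$ of polynomial growth, where $Y\sim N(0,\Gamma^{-1}\Sigma\Gamma^{-1})$.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs in Section \ref{sec:erg}}

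\subsubsection{The drift estimate}\label{sec:drift}
We have $|\p_x^2V_r|\le C\jb x^{r-2}$ and $\jb{x+y}^{r-2}\le C\jb x^{r-2}\jb y^{|r-2|}$. Since $c\le\bar c$, Taylor's formula bounds the integral term of $\A V_r$ by $C\jb x^{r-2}\int u^2\jb u^{|r-2|}\,\nu(du)$. The switching term is zero. By (E3),
\[
\A V_r\le r\jb x^{r-2}(-\lambda_0x^2+K_0)+C\jb x^{r-2}\le-r\lambda_0V_r+C\jb x^{r-2},
\]
which gives \eqref{eq:drift} with $a_r=r\lambda_0/2$. Let $\sigma_l=\inf\{t:|X_t|\ge l\}$. It\^o's formula and Fatou's lemma yield
\[
\E_z\bigl[e^{a_r(t\wedge\sigma_l)}V_r(Z_{t\wedge\sigma_l})\bigr]\le V_r(z)+\frac{b_r}{a_r}(e^{a_rt}-1).
\]
Letting $l\to\infty$ shows that there is no explosion and that
\begin{equation}\label{eq:PV}
P_tV_r\le e^{-a_rt}V_r+\frac{b_r}{a_r}(1-e^{-a_rt}).
\end{equation}
As $r$ is arbitrary, all moments are bounded in time, so \eqref{eq:dynkin} applies to every $V_r$. Of the noise, this argument uses only that it is centered and has all moments.

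\subsubsection{Proof of Proposition \ref{prop:small}}
The semigroup depends only on the law of the noise. By (E4) we may therefore take $L=L^\sm+L^\rr$ with $L^\sm,L^\rr,N$ independent, where $L^\sm$ is compound Poisson with L\'evy measure $\nu^\sm(du)=\kappa_0\ind_{(-r_0,r_0)}(u)\,du$. As $\nu^\sm$ is symmetric, $L^\rr$ is centered, with L\'evy measure $\nu-\nu^\sm$. Let $Z^\rr=(X^\rr,\Lambda^\rr)$ solve \eqref{eq:model} with $L^\rr$ in place of $L$, and with the same $N$ and starting point. It does not explode, by Section~\ref{sec:drift}. Denote its generator by $\A^\rr$.

Choose positive lower bounds $\underline c$ for $c$, and $\underline q$ for the rates, on $\{|x|\le R+1\}$. Put $\delta=\min(1,\underline c\,r_0/2)$.

\medskip\noindent\textbf{Step 1: Before the jump.}
We claim that there are $\eta,\varepsilon_1>0$ such that
\begin{equation}\label{eq:stay}
\Prob_{(x,i)}\bigl(|X^\rr_s-x|<\delta,\ \Lambda^\rr_s=k\bigr)\ge\varepsilon_1s,\qquad x\in K,\quad i,k\in\Ss,\quad 0\le s\le\eta .
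\end{equation}
Take a smooth $\psi$ supported in $(-\delta,\delta)$ with $0\le\psi\le1=\psi(0)$, and let $g_k(y,l)=\psi(y-x)\ind_{\{l=k\}}$. The probability in \eqref{eq:stay} is at least $p_k(s):=\E_{(x,i)}g_k(Z^\rr_s)$. Since $c$ and the rates are bounded and $b$ is locally bounded, $|\A^\rr g_k|\le C_1$ on $E$, with $C_1$ independent of $x\in K$ and $k$. Dynkin's formula gives $p_i(s)\ge1-C_1s$. For $k\ne i$ we have
\[
\A^\rr g_k\ge\underline q\,g_i-C_1(1-g_i),
\]
because the left side equals $q_{ik}g_i$ in regime $i$, while $g_i=0$ in the other regimes. A second use of Dynkin's formula gives $p_k(s)\ge\underline q\,s-(\underline q+C_1)C_1s^2/2$. This proves \eqref{eq:stay}.

\medskip\noindent\textbf{Step 2: At the jump.}
Let $\tau$ be the first jump time of $L^\sm$. The pair $(\tau,L^\sm_\tau)$ is independent of $(L^\rr,N)$ and has density $\kappa_0e^{-2\kappa_0r_0s}$ on $(0,\infty)\times(-r_0,r_0)$. By pathwise uniqueness, $Z=Z^\rr$ on $[0,\tau)$. Almost surely neither $L^\rr$ nor $N$ has a jump at $\tau$, so $Z_\tau=(X^\rr_\tau+c(Z^\rr_\tau)L^\sm_\tau,\Lambda^\rr_\tau)$. For Borel $f\ge0$, the strong Markov property at $\tau$ gives
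\[
P_\eta f(x,i)\ge\int_0^\eta\kappa_0e^{-2\kappa_0r_0s}\,\E_{(x,i)}\int_{-r_0}^{r_0}P_{\eta-s}f\bigl(X^\rr_s+c(Z^\rr_s)u,\Lambda^\rr_s\bigr)\,du\,ds .
\]
Let $x\in K$. On the event in \eqref{eq:stay} we have $c(Z^\rr_s)r_0\ge2\delta$. Hence $y=X^\rr_s+c(Z^\rr_s)u$ ranges over an interval containing $(x-\delta,x+\delta)$, and $du\ge dy/\bar c$. Summing over the disjoint events indexed by $k$, we obtain the inequality of kernels on $E$
\begin{equation}\label{eq:JS}
P_\eta\ge\varepsilon JS,
\end{equation}
where $\varepsilon=\varepsilon_1\kappa_0e^{-2\kappa_0r_0\eta}/\bar c$ and
\[
Jf(x,i)=\ind_K(x)\sum_{k\in\Ss}\int_{K\cap(x-\delta,x+\delta)}f(y,k)\,dy,\qquad S=\int_0^\eta sP_{\eta-s}\,ds .
\]

\medskip\noindent\textbf{Step 3: Iteration.}
The kernel $S$ commutes with every $P_t$. So if $P_{\ell\eta}\ge\varepsilon^\ell J^\ell S^\ell$, then \eqref{eq:JS} gives
\[
P_{(\ell+1)\eta}=P_\eta P_{\ell\eta}\ge\varepsilon JSP_{\ell\eta}=\varepsilon JP_{\ell\eta}S\ge\varepsilon^{\ell+1}J^{\ell+1}S^{\ell+1}.
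\]
By induction the bound holds for all $\ell\ge1$.

Fix an integer $\ell\ge4R/\delta$ and points $y_0,y_\ell\in K$. For $0<l<\ell$, let $y_l\in K$ be at distance less than $\delta/4$ from $y_0+l(y_\ell-y_0)/\ell$. Each such $y_l$ ranges over an interval of length at least $\delta/4$, and $|y_l-y_{l-1}|<\delta$ for $1\le l\le\ell$. Therefore $J^\ell(z,\cdot)\ge(\delta/4)^{\ell-1}\lambda_K$ for $z\in K\times\Ss$, where $\lambda_K$ is the product of Lebesgue measure on $K$ and counting measure on $\Ss$. The proposition follows with
\[
t_*=\ell\eta,\qquad \varphi=\varepsilon^\ell(\delta/4)^{\ell-1}\lambda_KS^\ell .
\]
This measure is nonzero because $S1=\eta^2/2$. \qed

\subsubsection{Proof of Theorem \ref{thm:erg}}
The assertions on the generator were proved in Section~\ref{sec:drift}. Fix $r>0$, choose $K$ with $\{V_r\le1+2b_r/a_r\}\subset K\times\Ss$, and take $t_*$ from Proposition~\ref{prop:small}. By \eqref{eq:PV}, Harris' theorem (T1) of Section~\ref{sec:app} applies to $P_{t_*}$ and $V_r$, with threshold $2B/(1-\theta)=2b_r/a_r$. Let $\pi_0$ be the unique invariant law of $P_{t_*}$; it satisfies $\pi_0(V_r)<\infty$.

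Each $\pi_0P_s$ is also invariant for $P_{t_*}$, hence equals $\pi_0$. Thus $\pi_0$ is the unique invariant law of the semigroup, and it does not depend on $r$. If $|f|\le V_r$, then $|P_sf|\le(1+b_r/a_r)V_r$ by \eqref{eq:PV}. For $t=lt_*+s$ with $0\le s<t_*$, we get
\[
|P_tf-\pi_0(f)|=|P_{t_*}^l(P_sf)-\pi_0(P_sf)|\le C\varrho^lV_r
\]
with $\varrho\in(0,1)$. This is \eqref{eq:erg}. \qed

\subsection{Proofs in Section \ref{sec:est}}

\subsubsection{Proof of Proposition \ref{prop:score}}
Put $\bar U_j=U_j-\E_{j-1}U_j$ and $e_j=\E_{j-1}U_j-h_n\mu_{j-1}(\zeta_0)$. By \eqref{eq:score},
\begin{equation}\label{eq:decomp}
\Xi_n(\zeta)=\frac1{\sqrt{T_n}}\sum_{j=1}^nW_{j-1}(\zeta)\bar U_j+\frac1{\sqrt{T_n}}\sum_{j=1}^nW_{j-1}(\zeta)e_j+\frac{h_n}{\sqrt{T_n}}\sum_{j=1}^n\{F_{j-1}(\zeta)-\pi_0(F(\cdot,\zeta))\}.
\end{equation}
Fix an even integer $p\ge2d$. We apply Proposition~\ref{prop:step} through the Markov property, and use that $Z_{t_{j-1}}\sim\pi_0$ has all moments.

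By \eqref{eq:step1}, the conditional second and $p$th moments of $W_{j-1}(\zeta)\bar U_j$ are at most $Ch_n\jb{Z_{t_{j-1}}}^C$. Rosenthal's inequality (T2) then bounds the $p$th moment of the first term by $CT_n^{-p/2}(T_n^{p/2}+T_n)\le C$. By \eqref{eq:step2}, the second term has $L^p$ norm at most $CT_n^{-1/2}nh_n^{3/2}=C(nh_n^2)^{1/2}$. The third term is bounded in $L^p$ by Lemma~\ref{lem:avg}.

Each partial derivative of $\Xi_n$ has the form \eqref{eq:decomp}, with $W$ and $F$ replaced by their derivatives. The same three bounds apply, so
\[
\sup_n\sup_{\zeta\in\Theta}\E\bigl[|\Xi_n(\zeta)|^p+|\p_\zeta\Xi_n(\zeta)|^p\bigr]<\infty .
\]
Morrey's inequality (T3) and Fubini's theorem give $\sup_n\E M_n^p<\infty$. Since $p$ can be taken arbitrarily large, the proof is complete. \qed

\subsubsection{Proof of Theorem \ref{thm:cons}}
Suppose that, for a block $\xi$ and a random variable $M$,
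\begin{equation}\label{eq:grad}
\sqrt{T_n}\,\sup_{\Theta_\xi}|\p_\xi(\G_n^\xi-\Y_\xi)|\le M .
\end{equation}
Integrate along the segment from $\xi_0$ to $\xi_0+T_n^{-1/2}u$. Since $\Y_\xi(\xi_0)=0$, Assumption~\ref{ass:sep} gives
\begin{equation}\label{eq:quad}
\log\ZZ_{n,\xi}(u)\le M|u|+T_n\Y_\xi(\xi_0+T_n^{-1/2}u)\le M|u|-\chi|u|^2,\qquad u\in\UU_{n,\xi}(0).
\end{equation}
The left side is nonnegative at $u=\sqrt{T_n}(\hat\xi_n-\xi_0)$, so
\begin{equation}\label{eq:rate}
\sqrt{T_n}\,|\hat\xi_n-\xi_0|\le M/\chi .
\end{equation}

Differentiating the limiting contrasts under the integral sign shows that the blocks of $D$ satisfy
\begin{equation}\label{eq:DY}
D^\alpha(\alpha,\gamma_0)=\p_\alpha\Y_\alpha(\alpha),\qquad D^\gamma(\gamma)=\p_\gamma\Y_\gamma(\gamma),\qquad D^\vartheta(\vartheta)=\p_\vartheta\Y_\vartheta(\vartheta).
\end{equation}
Thus \eqref{eq:grad} holds for $\gamma$ and $\vartheta$ with $M=M_n$. For $\alpha$, the Lipschitz continuity of $D$ and \eqref{eq:rate} for $\gamma$ give
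\[
\sqrt{T_n}\,|\p_\alpha(\G_n^\alpha-\Y_\alpha)(\alpha)|\le M_n+\sqrt{T_n}\,|D^\alpha(\alpha,\hat\gamma_n)-D^\alpha(\alpha,\gamma_0)|\le(1+C/\chi)M_n .
\]
Hence \eqref{eq:grad}--\eqref{eq:rate} hold for all three blocks with $M=C_0M_n$, where $C_0=1+C/\chi$. Proposition~\ref{prop:score} and $T_n\to\infty$ now give consistency. \qed

\subsubsection{Proof of Theorem \ref{thm:an}}\leavevmode

\medskip\noindent\textbf{Step 1: The score.}
Since $F(\cdot,\zeta_0)=0$, we have $D(\zeta_0)=0$ and $\Delta_n=\Xi_n(\zeta_0)$. At $\zeta_0$ the third term of \eqref{eq:decomp} vanishes, and the second is $o_p(1)$ because $nh_n^2\to0$. The first is the sum of the martingale differences $d_{n,j}=T_n^{-1/2}W_{j-1}\bar U_j$. By \eqref{eq:step2},
\[
|\E_{j-1}[\bar U_j^{\otimes2}]-h_nH_{j-1}|\le Ch_n^{3/2}\jb{Z_{t_{j-1}}}^C .
\]
Lemma~\ref{lem:avg} and \eqref{eq:matrices} therefore give
\[
\sum_{j=1}^n\E_{j-1}[d_{n,j}^{\otimes2}]=\frac1n\sum_{j=1}^n(WHW^\top)_{j-1}+O_p(h_n^{1/2})\cip\Sigma .
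\]
By \eqref{eq:step1}, $\sum_j\E|d_{n,j}|^4\le C/T_n\to0$. The martingale central limit theorem (T4) yields $\Delta_n\cil N(0,\Sigma)$.

\medskip\noindent\textbf{Step 2: Linearization.}
By the definition of $F$ and \eqref{eq:matrices}, $\p_\zeta D(\zeta_0)=-\Gamma$. In view of \eqref{eq:DY}, $-\Gamma_\xi$ is the Hessian of $\Y_\xi$ at the interior point $\xi_0$, where $\Y_\xi$ and its gradient vanish. Assumption~\ref{ass:sep} thus forces $\Gamma\ge2\chi I$.

By Theorem~\ref{thm:cons}, with probability tending to one, $\hat\zeta_n$ is interior to $\Theta$, and then $D_n(\hat\zeta_n)=0$. On this event,
\[
|\sqrt{T_n}D(\hat\zeta_n)+\Delta_n|=|\Xi_n(\hat\zeta_n)-\Xi_n(\zeta_0)|\le M_n|\hat\zeta_n-\zeta_0|^{1/2}=o_p(1).
\]
Theorem~\ref{thm:cons} also shows that $\sqrt{T_n}(\hat\zeta_n-\zeta_0)=O_p(1)$. Differentiability of $D$ at $\zeta_0$ then gives
\[
\sqrt{T_n}D(\hat\zeta_n)=-\Gamma\sqrt{T_n}(\hat\zeta_n-\zeta_0)+o_p(1).
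\]
The last two displays prove the expansion, and Step 1 gives the limit law. \qed

\subsubsection{Proof of Theorem \ref{thm:pldi} and Corollary \ref{cor:mom}}
Let $M=C_0M_n$. On $\{M<\chi r/2\}$, the bound \eqref{eq:quad} gives, for all $u\in\UU_{n,\xi}(r)$,
\[
\log\ZZ_{n,\xi}(u)\le-(\chi-M/r)|u|^2\le-(\chi-M/r)r^2<-\chi r^2/2 .
\]
By Markov's inequality,
\[
\Prob\Bigl(\sup_{u\in\UU_{n,\xi}(r)}\ZZ_{n,\xi}(u)\ge e^{-\chi r^2/2}\Bigr)\le\Prob(M\ge\chi r/2)\le\Bigl(\frac{2C_0}{\chi r}\Bigr)^p\sup_n\E M_n^p .
\]
The first inequality of the theorem follows for any sufficiently large $C_p\ge2/\chi$.

By Theorem~\ref{thm:cons} and Proposition~\ref{prop:score}, the sequence $\sqrt{T_n}(\hat\zeta_n-\zeta_0)$ is bounded in every $L^p$. This gives the second inequality. It also makes $f(\sqrt{T_n}(\hat\zeta_n-\zeta_0))$ uniformly integrable, so the corollary follows from Theorem~\ref{thm:an}. \qed

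\section{Appendix}\label{sec:app}

\subsection{Standard results}
We use the following statements without proof.

\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item \emph{Harris' theorem} \cite[Theorem 1.2 and Section 3.1]{HM}. Let $P$ be a Markov kernel and $V\ge1$ a finite measurable function with $PV\le\theta V+B$, where $0<\theta<1$. Suppose that, for some $R>2B/(1-\theta)$, the measures $P(z,\cdot)$ with $V(z)\le R$ dominate a common nonzero measure. Then $P$ has a unique invariant law $\pi$, and $\pi(V)<\infty$. Moreover, there are $C$ and $\varrho\in(0,1)$ such that $|P^lf-\pi(f)|\le C\varrho^lV$ for all $l\ge0$ and $|f|\le V$.

\item \emph{Rosenthal's inequality} \cite[Theorem 2.12]{HH}, applied coordinatewise. For $p\ge2$ and martingale differences $d_j$ in $\R^d$ with respect to a filtration $(\mathcal G_j)$,
\[
\E\Bigl|\sum_jd_j\Bigr|^p\le C_{p,d}\Bigl\{\E\Bigl(\sum_j\E[|d_j|^2\mid\mathcal G_{j-1}]\Bigr)^{p/2}+\sum_j\E|d_j|^p\Bigr\}.
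\]

\item \emph{Morrey's inequality} \cite[Theorem 4.12]{AF}. Let $\Theta\subset\R^d$ be compact and convex with nonempty interior, and let $p\ge2d$. For $f\in C^1(\Theta)$,
\[
\sup_\Theta|f|+\sup_{\zeta\ne\zeta'}\frac{|f(\zeta)-f(\zeta')|}{|\zeta-\zeta'|^{1/2}}\le C_{p,\Theta}\Bigl(\int_\Theta(|f|^p+|\p_\zeta f|^p)\,d\zeta\Bigr)^{1/p}.
\]

\item \emph{Martingale central limit theorem} (\cite[Corollary 3.1 and the remarks after it]{HH}, with the Cram\'er--Wold device). Let $(d_{n,j},\mathcal G_{n,j})$ be an array of martingale differences in $\R^d$. If $\sum_j\E[d_{n,j}^{\otimes2}\mid\mathcal G_{n,j-1}]\cip\Sigma$ for a constant matrix $\Sigma$, and $\sum_j\E|d_{n,j}|^4\to0$, then $\sum_jd_{n,j}\cil N(0,\Sigma)$.
\end{enumerate}

\subsection{Auxiliary estimates for Section \ref{sec:est}}
The first estimate uses the classical martingale decomposition of Gordin \cite{Gordin}.

\begin{lem}\label{lem:avg}
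Let Assumption~\ref{ass:erg} hold with $Z_0\sim\pi_0$, and let $r>0$ and $p\ge2$. There is $C$ such that, for all $n$ and all Borel $f$ with $|f|\le V_r$,
\[
\Bigl\|h_n\sum_{j=1}^n\{f(Z_{t_{j-1}})-\pi_0(f)\}\Bigr\|_p\le C\sqrt{T_n}.
\]
\end{lem}

\begin{proof}
Put $\bar f=f-\pi_0(f)$, $\ell=\lceil1/h_n\rceil$ and $s=\ell h_n\in[1,1+\bar h]$. By \eqref{eq:erg}, the function $g=\sum_{k\ge0}P_{ks}\bar f$ satisfies $|g|\le CV_r$ and $\bar f=g-P_sg$. Hence, for $l\ge1$,
\[
\sum_{k=0}^{l-1}\bar f(Z_{ks})=g(Z_0)-g(Z_{ls})+\sum_{k=1}^l\{g(Z_{ks})-P_sg(Z_{(k-1)s})\}.
\]
The terms in braces are martingale differences with $L^p$ norm at most $C$. By (T2), the left side has $L^p$ norm at most $C\sqrt l$. Now split $\{0,\dots,n-1\}$ into residue classes modulo $\ell$. Each class has at most $T_n+1$ elements. By stationarity and the triangle inequality, the norm in the lemma is at most $C\ell h_n\sqrt{T_n+1}\le C\sqrt{T_n}$.
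\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Assumption~\ref{ass:erg} gives $\sup_tP_tV_r\le CV_r$ for each $r>0$, so \eqref{eq:dynkin} is available. Fix $z=(x,i)$, and let $g(z')$ be a product of one or more coordinates of $U(z,z')$, with repetitions allowed. Then $g(z)=0$, and $g$ is a polynomial in $x'$. The integral term of $\A g$ in \eqref{eq:gen} is therefore the finite sum $\sum_{l\ge2}\kappa_lc^l\p_{x'}^lg/l!$. So $\A g(z')$ is a polynomial in $x'-x$, $b(z')$, $c(z')$ and the rates at $x'$, with coefficients depending only on $(i,i')$. By (C1),
\begin{equation}\label{eq:Ag}
|\A g(z')|+|\p_{x'}\A g(z')|\le C\jb z^C\jb{z'}^C .
\end{equation}
Dynkin's formula now gives $|\E_zg(Z_h)|\le Ch\jb z^C$. For even $p$, $|U|^p$ is a finite sum of such products $g$, which proves \eqref{eq:step1}.

Next, \eqref{eq:Ag} implies
\[
|\A g(z')-\A g(z)|\le C\jb z^C\jb{z'}^C|U(z,z')| .
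\]
Indeed, if $i'=i$ this is the mean value theorem, and if $i'\ne i$ then $|U(z,z')|\ge1$. By Dynkin's formula, the Cauchy--Schwarz inequality and \eqref{eq:step1} with $p=2$,
\[
|\E_zg(Z_h)-h\A g(z)|\le\int_0^h\E_z|\A g(Z_s)-\A g(z)|\,ds\le Ch^{3/2}\jb z^C .
\]
It remains to read off $\A g(z)$ from \eqref{eq:gen}. For $k\ne i$,
\[
\begin{array}{c|cccc}
g(z')&x'-x&(x'-x)^l,\ l\ge2&\ind_{\{i'=k\}}&(x'-x)^l\ind_{\{i'=k\}},\ l\ge1\\[2pt]\hline
\A g(z)&b(z)&\kappa_lc(z)^l&q_{ik}(x)&0
\end{array}
\]
The last entry is zero because that function vanishes whenever $x'=x$ or $i'=i$. Each indicator equals its own square, and the product of two different indicators is zero. These values are exactly the entries of $\mu(z)$ and $H(z)$, and \eqref{eq:step2} follows.
\end{proof}

\end{document}
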